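# A direct proof of reduction along strong Dirac maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bălibanu–Mayrand theorem on reduction along strong Dirac maps, in its full generality. We regard the reduced Lagrangian subspaces as a map into a Grassmannian and differentiate this map once. One identity results. On a vertical vector it says that the subspaces descend to the quotient, and on general vectors it says that they form a Dirac structure there. The rest is linear algebra.

## 1. Introduction

Let $\Phi:M\to X$ be a strong Dirac map, and let $(S,\gamma)$ be a $Z$-level of $X$, with stabilizer $B$, that meets $\Phi$ cleanly. Bălibanu and Mayrand [BM, Theorem 2.23] proved that if $Q=(M\times_XS)/B$ is a manifold, then it carries a natural Dirac structure and a strong Dirac map to $Z$. (We use the numbering of the latest arXiv version of [BM].) Their theorem unifies Marsden–Weinstein reduction, quasi-Poisson reduction, Dirac reduction at a point [BC], and symplectic reduction along a submanifold [CM].

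### Known proofs

The proof in [BM] first builds a Dirac structure on $C=M\times_XS$ and then takes its quotient. It has five steps.

1. The pullback to $C$ is a Dirac structure, by a rank count and the pullback theorem for Dirac structures [Bur, Proposition 1.10].
2. The map $C\to S$ is forward Dirac, by a base-change lemma [Bal, Lemma 1.16].
3. The orbit distribution is identified with part of the kernel of this Dirac structure.
4. Flows along the orbits preserve the structure, so its pushforward is constant along the fibres of $C\to Q$.
5. The pushforward is a Dirac structure, by the pushforward theorem [Bur, Proposition 1.13].

I know of no other proof of the full theorem. The shortest substitute I know for steps 4 and 5 is the criterion of Frejlich and Mărcuț [FM, Proposition 1]. Its proof also uses flows, and then applies the pullback theorem to local sections. The recent reduction criterion of [AAFM], stated for untwisted structures and injective immersions, is deduced from [FM] and the pullback theorem. Other general schemes first reduce the ambient Courant algebroid [BCG, Zam]. Mayrand [May] proves a global counterpart for Hamiltonian actions of quasi-symplectic groupoids, using shifted coisotropic intersections and Morita transfer.

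### What is new

The theorem is due to [BM]. The contribution here is the proof, which is simpler in two ways.

* **One identity replaces the pullback theorem, the flow argument and the pushforward theorem.** This is identity (4) below, which follows from the Leibniz rule. It passes directly from $M$ to $Q$ and needs no Dirac structure on $C$.
* **One equality of vector spaces gives constant rank, the condition for descent, and the kernel condition for a strong map.** This is (6) below. No base-change lemma is needed.

The whole argument is in Sections 3 and 4. It quotes no result of [BM] and no theorem of Dirac geometry, apart from the existence of leaves, which is needed to state part (4). It covers twisted structures, clean intersections and non-free actions, in both the smooth and holomorphic settings.

Some ingredients are borrowed. The expansion of the Courant tensor in Lemma 1 goes back to [Cou]. Criterion (3) is a coordinate form of the well-known description of integrability by torsion-free connections (compare [Vai]). The annihilator argument and the rank count in Section 4 adapt those of [BM, Propositions 2.19 and 2.22]. The statement of Proposition 2 could also be deduced from the known pullback and descent theorems; the point is its direct proof.

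## 2. Definitions and statement

Either everything is smooth or everything is holomorphic, and "smooth" is read accordingly. "Constant rank" means locally constant rank. We omit base points in pointwise statements.

### Dirac structures

The bundle $\mathbb TN=TN\oplus T^*N$ carries the pairing $\langle(v,\alpha),(w,\beta)\rangle=\alpha(w)+\beta(v)$. A subspace $L$ of a fibre is *Lagrangian* if $L=L^\perp$. It then has dimension $\dim N$, so an inclusion between Lagrangian subspaces is an equality.

Let $\eta$ be a closed 3-form. An *$\eta$-twisted Dirac structure* is a Lagrangian subbundle $L$ whose local sections are closed under
$$[\![(v,\alpha),(w,\beta)]\!]=\big([v,w],\ \mathcal L_v\beta-\iota_wd\alpha+\iota_w\iota_v\eta\big).$$
Its *leaves*, called nondegenerate leaves in [BM], are the maximal connected integral manifolds of its projection $\mathrm{pr}_TL\subset TN$.

For a map $h:P\to N$ and a 2-form $\sigma$ on $P$, define pointwise
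$$h^*L=\{(u,h^*\alpha):(h_*u,\alpha)\in L\},\qquad h_*L'=\{(h_*u,\alpha):(u,h^*\alpha)\in L'\},$$
$$\tau_\sigma L'=\{(u,\theta+\iota_u\sigma):(u,\theta)\in L'\}.$$
These operations take Lagrangian subspaces to Lagrangian subspaces.

We recall why. The claim is clear for $\tau_\sigma$, and $h^*L$ is clearly isotropic. The image of the map $TP\oplus L\to TN$, $(u,(v,\alpha))\mapsto h_*u-v$, has annihilator $J=\{\alpha:(0,\alpha)\in L,\ h^*\alpha=0\}$. So the kernel of this map has dimension $\dim P+\dim J$. It maps onto $h^*L$ with kernel $J$, whence $\dim h^*L=\dim P$. Exchanging vectors and covectors gives the claim for $h_*$.

### Strong Dirac maps

Let $(M,L_M,\eta_M)$, $(X,L_X,\eta_X)$ and $(Z,L_Z,\eta_Z)$ be twisted Dirac manifolds. A map $\Phi:M\to X$ is *strong Dirac* if $\Phi^*\eta_X=\eta_M$, if $\Phi_*L_M=L_X$ at every point of $M$, and if $(w,0)\in L_M$ and $\Phi_*w=0$ imply $w=0$. The last two conditions say:

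* **(S1)** If $(w,\Phi^*\alpha)\in L_M$, then $(\Phi_*w,\alpha)\in L_X$.
* **(S2)** For each $(v,\alpha)\in L_X$ there is exactly one $w$ with $\Phi_*w=v$ and $(w,\Phi^*\alpha)\in L_M$.

### Levels

A *$Z$-level* of $X$ is a submanifold $S\subset X\times Z$, with projections $p_X$ and $p_Z$, together with a 2-form $\gamma$ on $S$, such that
$$p_X^*\eta_X+d\gamma=p_Z^*\eta_Z,\qquad p_{Z*}\tau_{-\gamma}\,p_X^*L_X=L_Z,$$
and such that the family
$$A=\{(s,\alpha,\zeta):\ s\in TS,\ (p_{X*}s,\alpha)\in L_X,\ (p_{Z*}s,\zeta)\in L_Z,\ p_X^*\alpha-p_Z^*\zeta=\iota_s\gamma\}$$
has constant rank. This is [BM, Definition 2.2] written out.

By the second equation, the map $A\to L_Z$, $(s,\alpha,\zeta)\mapsto(p_{Z*}s,\zeta)$, is onto at every point of $S$. Its kernel therefore has constant rank. This kernel is the *stabilizer*
$$B=\{(s,\alpha):\ (p_{X*}s,\alpha)\in L_X,\ p_{Z*}s=0,\ p_X^*\alpha=\iota_s\gamma\}.$$

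### The quotient

The level meets $\Phi$ *cleanly* if $C=M\times_XS$ is a submanifold of $M\times S$ with
$$TC=\ker\delta,\qquad \delta(w,s)=\Phi_*w-p_{X*}s .$$
Let $g:C\to M$ and $k:C\to S$ be the projections, so that $\Phi\circ g=p_X\circ k$. Put
$$f=p_Z\circ k,\qquad \sigma=k^*\gamma,\qquad L_C=\tau_{-\sigma}\,g^*L_M .$$
At each point of $C$ the stabilizer acts by $\rho(s,\alpha)=(w,s)\in TC$, where $w$ is the vector that (S2) assigns to $(p_{X*}s,\alpha)$.

As in [BM, §1.3], the orbit space $Q=C/B$ *is a manifold* if there is a surjective submersion $\pi:C\to Q$ whose fibres are the orbits, that is, the leaves of $\operatorname{im}\rho$. Thus $\pi$ has connected fibres and
$$\ker\pi_*=\operatorname{im}\rho. \tag{1}$$

**Theorem (Bălibanu–Mayrand).** *Let $\Phi:M\to X$ be a strong Dirac map, and let $(S,\gamma)$ be a $Z$-level of $X$ that meets $\Phi$ cleanly. Suppose that $Q=C/B$ is a manifold.*

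1. *There is a unique 3-form $\eta_Q$ with $\pi^*\eta_Q=k^*(p_X^*\eta_X+d\gamma)$, and $L_Q=\pi_*L_C$ is a well-defined $\eta_Q$-twisted Dirac structure on $Q$.*
2. *The map $f$ descends to a strong Dirac map $\bar p:Q\to Z$.*
3. *$L_C$ is a $\pi^*\eta_Q$-twisted Dirac structure, and $L_C=\pi^*L_Q$. Thus $\pi$ is both forward and backward Dirac.*
4. *The leaves of $L_Q$ are the images of the leaves of $L_C$. If $L_M$ is the graph of a 2-form $\omega$, then $L_Q$ is the graph of the unique 2-form $\bar\omega$ with $\pi^*\bar\omega=g^*\omega-k^*\gamma$.*

## 3. The identity

### The derivative of a Lagrangian family

Let $V$ be a vector space and $W=V\oplus V^*$. Let $\Lambda$ be a smooth family of Lagrangian subspaces of $W$, parametrized by a manifold $P$. For $u\in T_pP$ and local sections $a,b$ of $\Lambda$, put
$$D_u\Lambda(a,b)=\langle ua,\,b(p)\rangle,$$
where $ua$ is the directional derivative of the $W$-valued function $a$.

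This is the derivative of the map $\Lambda:P\to\mathrm{Gr}(W)$. Indeed, choose a complement $W'$ of $\Lambda_p$. Near $p$, the family $\Lambda$ is the graph of a family of linear maps $F:\Lambda_p\to W'$ with $F(p)=0$; this is the standard chart of the Grassmannian. Writing $a=e+Fe$ with $e$ valued in $\Lambda_p$, we get
$$D_u\Lambda(a,b)=\langle (uF)\,a(p),\,b(p)\rangle,$$
and the pairing between $W'$ and $\Lambda_p$ is nondegenerate.

So $D_u\Lambda$ is a bilinear form on $\Lambda_p$, and it obeys the chain rule. If it vanishes for all $u$ tangent to a connected submanifold, then $\Lambda$ is constant on that submanifold.

### A cyclic sum

Fix vector fields $u_1,u_2,u_3$ on $P$. For 1-forms $\theta_1,\theta_2,\theta_3$ on $P$, put
$$T(\theta_i)=\sum_{\rm cyc}\Big(u_1\big(\theta_2(u_3)\big)+\theta_3([u_1,u_2])\Big),$$
where the sum is over cyclic permutations of $1,2,3$. This is additive in the triple $(\theta_i)$. For a 2-form $\sigma$, the usual formula for the exterior derivative reads
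$$T(\iota_{u_i}\sigma)=d\sigma(u_1,u_2,u_3). \tag{2}$$

**Lemma 1.**

*(a) If $h:P\to V$ is smooth and $a_i=(h_*u_i,\lambda_i)$ are sections of $\Lambda$, then*
$$T(h^*\lambda_i)=\sum_{\rm cyc}D_{u_1}\Lambda(a_2,a_3).$$

*(b) A Lagrangian subbundle $L$ over an open subset of $V$ is an $\eta$-twisted Dirac structure if and only if, at every point and for all $a_i=(v_i,\alpha_i)\in L$,*
$$\sum_{\rm cyc}D_{v_1}L(a_2,a_3)=-\eta(v_1,v_2,v_3). \tag{3}$$

*Proof.* (a) Since $h_*u_i=u_ih$, the Leibniz rule gives
$$\langle u_1a_2,a_3\rangle=u_1\big(\lambda_2(u_3h)\big)-\lambda_2(u_1u_3h)+\lambda_3(u_1u_2h).$$
In the cyclic sum, the middle term can be replaced by $-\lambda_3(u_2u_1h)$. The last two terms then combine to $\lambda_3([u_1,u_2]h)$.

(b) For sections $a_i=(u_i,\alpha_i)$ of $L$, the definition of the bracket gives
$$\begin{aligned}\langle[\![a_1,a_2]\!],a_3\rangle={}&\alpha_3([u_1,u_2])+u_1(\alpha_2(u_3))+\alpha_2([u_3,u_1])\\&-u_2(\alpha_1(u_3))+u_3(\alpha_1(u_2))+\alpha_1([u_2,u_3])+\eta(u_1,u_2,u_3).\end{aligned}$$
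Since $\alpha_1(u_3)=-\alpha_3(u_1)$, this equals $T(\alpha_i)+\eta(u_1,u_2,u_3)$. As $L=L^\perp$, it vanishes for all sections exactly when $L$ is Dirac. Now apply (a) with $h=\mathrm{id}$. ∎

### Reduction in one step

In this subsection, $g:C\to M$ is any smooth map to an $\eta_M$-twisted Dirac manifold, and $\pi:C\to Q$ is any surjective submersion with connected fibres. Let $\sigma$ be a 2-form on $C$ and $\eta_Q$ a closed 3-form on $Q$ such that
$$\pi^*\eta_Q=g^*\eta_M+d\sigma .$$
For $c\in C$, define
$$R_c=\{(u,\beta,\xi)\in T_cC\oplus T^*_{g(c)}M\oplus T^*_{\pi(c)}Q:\ (g_*u,\beta)\in L_M,\ \ g^*\beta-\pi^*\xi=\iota_u\sigma\}.$$
By definition, the map $(u,\beta,\xi)\mapsto(\pi_*u,\xi)$ sends $R_c$ onto the Lagrangian subspace
$$\Lambda_c=\pi_*(\tau_{-\sigma}\,g^*L_M)_c\subset\mathbb T_{\pi(c)}Q .$$
Its kernel is
$$K_c=\{(u,\beta,0)\in R_c:\ \pi_*u=0\}.$$

**Proposition 2.** *Suppose that $K$ has constant rank and that $(u,\beta,0)\mapsto u$ maps $K$ onto $\ker\pi_*$. Then there is an $\eta_Q$-twisted Dirac structure $L_Q$ on $Q$ with $\Lambda_c=(L_Q)_{\pi(c)}$ for all $c\in C$.*

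*Proof.* The family $R$ is cut out by smooth linear equations and has constant rank $\operatorname{rank}K+\dim Q$, so it is a vector bundle. Its image $\Lambda$ has constant rank, so it is a vector bundle too.

Fix $c$ and charts around $g(c)$ and $\pi(c)$. Take any three elements of $R_c$ and extend them to local sections $(u_i,\beta_i,\xi_i)$ of $R$. Put $a_i=(g_*u_i,\beta_i)$ and $b_i=(\pi_*u_i,\xi_i)$. These are sections of the families $L_M\circ g$ and $\Lambda$ respectively, and
$$\begin{aligned}\sum_{\rm cyc}D_{u_1}\Lambda(b_2,b_3)&=T(\pi^*\xi_i)=T(g^*\beta_i)-T(\iota_{u_i}\sigma)\\&=\sum_{\rm cyc}D_{g_*u_1}L_M(a_2,a_3)-d\sigma(u_1,u_2,u_3)\\&=-(g^*\eta_M+d\sigma)(u_1,u_2,u_3).\end{aligned}$$
The first line uses Lemma 1(a) for $\pi$ and the equation defining $R$. The second uses Lemma 1(a) for $g$, the chain rule and (2). The third is (3) for $L_M$. Hence
$$\boxed{\ \sum_{\rm cyc}D_{u_1}\Lambda(b_2,b_3)=-\eta_Q(\pi_*u_1,\pi_*u_2,\pi_*u_3).\ } \tag{4}$$

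*Descent.* Choose the first of the three elements in $K_c$. Then $b_1(c)=0$, so at $c$ the identity becomes $D_{u_1}\Lambda(b_2,b_3)=0$. Here $u_1(c)\in\ker\pi_*$ and $b_2(c),b_3(c)\in\Lambda_c$ are arbitrary. So $\Lambda$ is constant on the fibres of $\pi$, which are connected. Thus $\Lambda=L_Q\circ\pi$ for a Lagrangian family $L_Q$ on $Q$. This family is smooth because $\pi$ has local sections.

*Integrability.* By the chain rule, $D_u\Lambda=D_{\pi_*u}L_Q$. So (4) is exactly criterion (3) for $L_Q$. ∎

## 4. Proof of the theorem

We return to the setting of Section 2. Since $f_*\rho(s,\alpha)=p_{Z*}s=0$, equation (1) shows that $f$ is constant on the connected fibres of $\pi$. So $f=\bar p\circ\pi$ for a smooth map $\bar p$. Put $\eta_Q=\bar p^{\,*}\eta_Z$. This form is closed, and
$$\pi^*\eta_Q=k^*(p_X^*\eta_X+d\gamma)=g^*\eta_M+d\sigma .$$
It is the only form with this pullback, since $\pi^*$ is injective. We can now form $R$ and $K$ as in Section 3. We compute $K$ at a fixed point of $C$.

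**From $A$ to $R$.** Let $(s,\alpha,\zeta)\in A$. Let $w$ be the vector that (S2) assigns to $(p_{X*}s,\alpha)$, and put $u=(w,s)\in TC$. Applying $k^*$ to $p_X^*\alpha-p_Z^*\zeta=\iota_s\gamma$ gives $g^*\Phi^*\alpha-\pi^*\bar p^{\,*}\zeta=\iota_u\sigma$. Hence
$$(u,\ \Phi^*\alpha,\ \bar p^{\,*}\zeta)\in R. \tag{5}$$
Restricting to $B$ and using (1), we obtain a linear map
$$j:B\to K,\qquad j(s,\alpha)=(\rho(s,\alpha),\Phi^*\alpha,0).$$

**From $R$ to $B$.** Suppose that $(u,\beta,0)\in R$ and $f_*u=0$, and write $u=(w,s)$. The equation $g^*\beta=\iota_u\sigma$ says that the covector $(\beta,-\iota_s\gamma)$ on $TM\oplus TS$ annihilates $TC=\ker\delta$. It therefore equals $\delta^*\alpha=(\Phi^*\alpha,-p_X^*\alpha)$ for some $\alpha\in T^*X$.

Thus $(w,\Phi^*\alpha)\in L_M$, $p_X^*\alpha=\iota_s\gamma$ and $p_{Z*}s=0$. By (S1) we have $(s,\alpha)\in B$, and by (S2) we have $(u,\beta,0)=j(s,\alpha)$. Since $\pi_*u=0$ implies $f_*u=0$, we conclude that
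$$j(B)=K=\{(u,\beta,0)\in R:\ f_*u=0\}. \tag{6}$$

**Proof of (1).** By (6) and (1), $K$ projects onto $\operatorname{im}\rho=\ker\pi_*$.

Next, $\ker j=\{(0,\alpha):\delta^*\alpha=0\}$. Indeed, if $j(s,\alpha)=0$, then $s=0$, $\Phi^*\alpha=0$ and $p_X^*\alpha=\iota_s\gamma=0$. Conversely, if $\delta^*\alpha=0$, then $(0,\Phi^*\alpha)=0$ lies in $L_M$. So $(0,\alpha)\in B$ by (S1), and $j(0,\alpha)=0$ by (S2).

The map $\delta$ has constant rank because its kernel is $TC$. So $\operatorname{rank}K=\operatorname{rank}B-\dim\ker\delta^*$ is constant, and Proposition 2 applies.

**Proof of (2).** We have $\bar p^{\,*}\eta_Z=\eta_Q$ by definition. Every element of $L_Z$ has the form $(p_{Z*}s,\zeta)$ with $(s,\alpha,\zeta)\in A$. By (5), $(\pi_*u,\bar p^{\,*}\zeta)\in L_Q$, and $\bar p_*\pi_*u=p_{Z*}s$. So $L_Z\subset\bar p_*L_Q$, and these Lagrangian subspaces are equal.

Now let $(v,0)\in L_Q$ with $\bar p_*v=0$. Then $v=\pi_*u$ for some $(u,\beta,0)\in R$, and $f_*u=0$. By (6) this element lies in $K$, so $v=0$.

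**Proof of (3).** Apply Proposition 2 with $\mathrm{id}_C$ in place of $\pi$ and $\pi^*\eta_Q$ in place of $\eta_Q$. The role of $K$ is then played by the kernel of the surjection $K\to\ker\pi_*$, which has constant rank. So $L_C$ is a $\pi^*\eta_Q$-twisted Dirac structure.

The same surjection shows that $(u,0)\in L_C$ for every $u\in\ker\pi_*$. If $(\pi_*u,\xi)\in L_Q=\pi_*L_C$, then $(u',\pi^*\xi)\in L_C$ for some $u'$ with $u-u'\in\ker\pi_*$. Hence $(u,\pi^*\xi)\in L_C$. So $\pi^*L_Q\subset L_C$, and these Lagrangian subspaces are equal.

**Proof of (4).** By part (3), $\mathrm{pr}_TL_C=\pi_*^{-1}(\mathrm{pr}_TL_Q)$. So for each leaf $O$ of $L_Q$, the preimage $\pi^{-1}(O)$ is an integral manifold of $\mathrm{pr}_TL_C$. It is connected, because it submerses onto $O$ with connected fibres. It is therefore an open subset of a leaf of $L_C$. These preimages partition $C$ and leaves are connected, so the preimages are exactly the leaves of $L_C$.

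If $L_M$ is the graph of $\omega$, then $L_C$ is the graph of $g^*\omega-\sigma$. Hence $\mathrm{pr}_TL_Q=TQ$, so $L_Q$ is the graph of a 2-form $\bar\omega$. The equality $\pi^*L_Q=L_C$ then reads $\pi^*\bar\omega=g^*\omega-k^*\gamma$, and this determines $\bar\omega$. ∎

## 5. Remarks

**Hypotheses that were not used.** The proof never uses that $(p_X,p_Z):S\to X\times Z$ is injective or an immersion. So the theorem holds for any manifold $S$ with two maps and a 2-form satisfying the conditions of Section 2. The only involutivity it uses is that of $L_M$.

**No Lie algebroid is needed.** In [BM], the Lie algebroid structure of $B$ and its action serve to define the orbits. They can be avoided even for this purpose, because $\operatorname{im}\rho$ is automatically involutive when it has constant rank.

To see this, note that the argument for (6) shows, with no reference to $Q$, that
$$j(B)=\{(u,\beta,0):\ (g_*u,\beta)\in L_M,\ g^*\beta=\iota_u\sigma,\ f_*u=0\}.$$
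This family has constant rank, and hence so does the kernel of $j(B)\to\operatorname{im}\rho$. Proposition 2 for $\mathrm{id}_C$ then shows that $L_C$ is an $f^*\eta_Z$-twisted Dirac structure. The displayed formula gives $\operatorname{im}\rho=\{u:(u,0)\in L_C,\ f_*u=0\}$. For sections $u,u'$ of this distribution we have $[\![(u,0),(u',0)]\!]=([u,u'],0)$ and $f_*[u,u']=0$, so it is involutive.

**The rank count cannot be omitted.** The following example is of a type familiar from the study of Poisson–Dirac submanifolds [CF]. Let $M=X=\mathbb C^2$, viewed as a real manifold, with Poisson structure $\partial_x\wedge\partial_y$, where $z_1=x+iy$. Take $\Phi=\mathrm{id}$, $Z$ a point, $S=\{z_2=z_1^2\}$ and $\gamma=0$.

Then $\rho=0$ and $Q=S$. All the hypotheses hold except that $A=B$ has rank 2 at the origin and rank 0 elsewhere. The family $L_C$ equals $T^*S$ away from the origin and is the graph of a symplectic form at the origin, so it is not continuous.
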